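# Fokker–Planck equation in curvilinear coordinates. Anisotropic friction, constraints and relaxation time

Claude

*Autonomous unpublished manuscript*

*ABSTRACT*

This paper extends the Fokker–Planck equation of a holonomic system to friction tensors and nonholonomic constraints, and determines its relaxation time up to a constant factor. That time is comparable to the inverse spectral gap of the Smoluchowski equation, uniformly over analytic (more generally, finite type) families of mobility tensors, however large the ratios of the friction coefficients. The comparison extends to all slow modes, and it fails for general smooth families.

**1. Lagrange equation with friction tensor**

Tanski [1] derived the Fokker–Planck equation for a holonomic system with one scalar friction coefficient. His equation does not allow constraints on velocities, and he does not study the approach to equilibrium. A nonholonomic constraint can be regarded as infinite friction in some directions. We therefore need estimates that survive when the friction becomes arbitrarily anisotropic.

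The equations of motion are

$$\frac{d}{dt}\frac{\partial T}{\partial \dot q^i}-\frac{\partial T}{\partial q^i}=-\frac{\partial U}{\partial q^i}-A_{ij}\dot q^j+R_i,\qquad T=\tfrac12 g_{ij}\dot q^i\dot q^j, \tag{1}$$

where

- $q$ is a point of a compact connected manifold $Q$ of dimension $d$, without boundary;
- $g$ is the inertia tensor and $U$ is the potential;
- $A(q)$ is a symmetric positive definite friction tensor;
- $R$ is white noise with covariance $2\theta A_{ij}\,\delta(t-t')$, and $\theta$ is the temperature.

All coefficients are smooth, and repeated indices are summed. We use $g$ to identify symmetric tensors with operators, and $\nabla$ is its Levi-Civita connection.

The density $n$ relative to the invariant phase volume satisfies

$$\frac{\partial n}{\partial t}+v^k\frac{\partial n}{\partial q^k}-\Big(\Gamma^k_{ij}v^iv^j+g^{kl}\frac{\partial U}{\partial q^l}\Big)\frac{\partial n}{\partial v^k}=\frac{\partial}{\partial v^i}\Big(A^i_jv^jn+\theta A^{ij}\frac{\partial n}{\partial v^j}\Big). \tag{2}$$

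For $U=0$, $A=\alpha g$ and $\theta=k/\alpha$ this is equation (19) of [1], with $d$ in place of 3.

**2. Constraints on velocities**

Let the admissible velocities form a subbundle $D\subset TQ$ of rank $r$, with orthogonal projector $P$. We assume *Hörmander's condition*: the sections of $D$ and their iterated commutators span $TQ$. The holonomic case is $D=TQ$.

Take a local orthonormal frame $e_1,\dots,e_d$ whose first $r$ fields span $D$. Write admissible velocities as $y=y^ie_i$, and put $\partial_i=\partial/\partial y^i$. Small indices now run up to $r$ and capital indices up to $d$. Define

$$\gamma^K_{IJ}=g(\nabla_{e_I}e_J,e_K),\qquad H=\sum_{I>r}P\nabla_{e_I}e_I, \tag{3}$$

$$X=y^ie_i-\big(\gamma^k_{ij}y^iy^j+e_kU+\theta H_k\big)\partial_k . \tag{4}$$

The fields $H$ and $X$ do not depend on the frame. The flow of $X$ is the Lagrange–d'Alembert motion with an additional force $-\theta H$. For a positive friction tensor $A$ on $D$, the Fokker–Planck equation is

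$$\frac{\partial n}{\partial t}+Xn-H_iy^i\,n=\partial_i\big(A_{ij}(y^jn+\theta\,\partial_jn)\big). \tag{5}$$

For $D=TQ$ this is (2). In section 7 we derive (5) from (2) by sending the slip friction to infinity.

Let $E=|y|^2/2+U$. The coefficient $\gamma^K_{IJ}$ is antisymmetric in $J,K$, and $\operatorname{div}e_i=\gamma^k_{ki}-H_i$. Hence, relative to the volume $d\mathrm{vol}_g\,dy$,

$$\operatorname{div}X=-H_iy^i,\qquad XE=-\theta H_iy^i. \tag{6}$$

So $X$ preserves the Gibbs probability measure $\mu\propto e^{-E/\theta}d\mathrm{vol}_g\,dy$. Denote its marginal on $Q$ by $\nu$.

From now on the units are such that $\theta=1$. The substitution $n=fe^{-E}$ gives

$$\frac{\partial f}{\partial t}=Lf,\qquad L=-X+S,\qquad S=A_{ij}(\partial_i\partial_j-y^i\partial_j). \tag{7}$$

We work in real $L^2(\mu)$, and $L^2_0$ is its subspace of functions with zero mean. The operator $X$ is antisymmetric, and

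$$-\langle Sf,h\rangle=\mathcal E(f,h):=\int A_{ij}\,\partial_if\,\partial_jh\,d\mu,\qquad -\langle Lf,f\rangle=\mathcal E(f):=\mathcal E(f,f). \tag{8}$$

The closure of $L$ on $C_c^\infty(D)$ generates a contraction semigroup. To see this, we follow [2] and take $f$ orthogonal to the range of $1-L$, so that $(1-X-S)f=0$. Modulo velocity derivatives, $[\partial_i,X]=e_i$. Hence $f$ is smooth by Hörmander's theorem [3]. Let $\chi_R=\chi(|y|/R)$ be a cutoff equal to 1 for $|y|\le R$. Testing the equation with $\chi_R^2f$ gives

$$\|\chi_Rf\|^2+\mathcal E(\chi_Rf)=\int f^2\big(A_{ij}\partial_i\chi_R\,\partial_j\chi_R-\chi_RX\chi_R\big)d\mu=O(1/R). \tag{9}$$

Thus $f=0$, and the Lumer–Phillips theorem applies.

The same cutoffs show that the domain of $L$ contains the class $\mathcal C$ of smooth functions which, with all derivatives, grow at most polynomially in $y$. So $\mathcal C$ is a core. The semigroup preserves constants and $L^2_0$.

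**3. Relaxation time**

Let $M\ge0$ be a symmetric contravariant tensor on $Q$, called a *mobility*. Its Smoluchowski eigenvalues are

$$\lambda_k(M)=\inf_{\dim\mathcal V=k}\ \max_{0\ne u\in\mathcal V}\frac{\int M(du,du)\,d\nu}{\int u^2d\nu},\qquad k\ge1, \tag{10}$$

where $\mathcal V$ consists of smooth functions with zero mean. The mobility of our system is $A^{-1}$, the inverse of $A$ on $D$ extended by zero.

The singular values and the relaxation time of $L$ are

$$\sigma_k=\inf_{\dim\mathcal V=k}\ \max_{0\neq f\in\mathcal V}\frac{\|Lf\|}{\|f\|},\qquad t_{\rm rel}=\int_0^\infty\|e^{tL}\|_{L^2_0\to L^2_0}\,dt, \tag{11}$$

where now $\mathcal V\subset\operatorname{Dom}L\cap L_0^2$.

Let $Y_1,\dots,Y_m$ be vector fields on $Q$ depending smoothly on a parameter $p$ in an open set $\Omega\subset\mathbb R^l$. They may vanish or become linearly dependent. Put

$$M_p=\sum_{j=1}^m Y_j\otimes Y_j. \tag{12}$$

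The family is of *finite type* if, near each point of $Q\times\Omega$, the list can be extended by iterated commutators to a finite list $Y_1,\dots,Y_{m'}$ with

$$[Y_i,Y_j]=c_{ij}^kY_k,\qquad c^k_{ij}\ \text{smooth in }(q,p). \tag{13}$$

There are three basic cases.

(i) *Every family that is real-analytic in $(q,p)$.* The ring of analytic germs is Noetherian, so finitely many commutators generate all the others. No rank condition is needed, and $g$ and $U$ need not be analytic.

(ii) *Every smooth family satisfying Hörmander's condition for each $p$.* Take the commutators up to a length $\ell$ at which they span $TQ$.

(iii) *The family $sY_j$, with $Y_j$ as in (ii) and a new parameter $s\in\mathbb R$.* A commutator of length $\ell'>\ell$ carries the factor $s^{\ell'}$. It is therefore a smooth combination of those of length at most $\ell$.

**Theorem 1.** *Fix $Q$, $g$, $U$, a family of finite type and a compact set $K\subset\Omega$. There is $c>0$ with the following property. Let $D$ and $A$ be as in section 2, and suppose that for some $p\in K$ and $0<a\le1$*

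$$M_p\le A^{-1}\le a^{-1}M_p. \tag{14}$$

*Then for all $f\in L^2_0$, $t\geq 0$ and $k\ge1$,*

$$\|e^{tL}f\|\le\sqrt3\,e^{-ca\lambda_1(M_p)t}\,\|f\|, \tag{15}$$

$$ca\min\{1,\lambda_k(M_p)\}\le\sigma_k\le\lambda_k(A^{-1})\le a^{-1}\lambda_k(M_p), \tag{16}$$

$$\frac1{\lambda_1(A^{-1})}\le t_{\rm rel}\le\frac{\sqrt3}{ca^2\,\lambda_1(A^{-1})}. \tag{17}$$

The constant $c$ does not depend on $p$, $a$, $k$ or $D$. It involves neither the largest eigenvalue of $A$ nor any derivative of $A$. Large friction corresponds to degeneration of $M_p$ and costs nothing. The factor $a$ allows for small friction and for deviations of $A^{-1}$ from the model $M_p$.

The proof occupies sections 4–6.

**4. Second derivatives along vector fields**

Put $\Lambda=\sum_jY_j^*Y_j$, with adjoints in $L^2(\nu)$.

**Lemma.** *For a family of finite type there is $C$ such that, for all $p\in K$ and $u\in C^\infty(Q)$,*

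$$\sum_{i,j}\|Y_iY_ju\|^2\le C\Big(\|\Lambda u\|^2+\sum_j\|Y_ju\|^2\Big). \tag{18}$$

Two features matter here: $C$ is uniform in $p$, and $\|u\|$ is absent on the right. Since $\Lambda+\sum Y_j^2=-\sum(\operatorname{div}_\nu Y_j)Y_j$, we may replace $\Lambda$ by $\sum Y_j^2$ in the proof.

We use two published facts about smooth fields $W_j$ that satisfy Hörmander's condition on an open subset of a Euclidean space.

The first is the Rothschild–Stein estimate [4]. For smooth $w$ supported in a fixed compact subset,

$$\sum\|W_iW_jw\|\le C\Big(\Big\|\sum W_j^2w\Big\|+\|w\|\Big). \tag{19}$$

The second is the basic step in the Chow–Rashevskii theorem [5, section 3.2]. In dimension $m'$, for any point $z$, there are arbitrarily small $\tau^0\in\mathbb R^{m'}$ and indices $j_1,\dots,j_{m'}$ such that the map

$$\tau\mapsto F(\tau,z)=e^{\tau_{m'}W_{j_{m'}}}\circ\dots\circ e^{\tau_1W_{j_1}}(z) \tag{20}$$

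has nonzero Jacobian at $\tau^0$.

*Step 1: a local estimate with parameters.* Let $W_j$ be fields on a ball $B\subset\mathbb R^{m'}$ centred at 0, depending smoothly on a parameter $x$. Suppose Hörmander's condition holds at $z=0$, $x=x_0$. We claim that there are a smaller ball $B'$ and a constant $C$ such that, for all $x$ near $x_0$ and all smooth $w$,

$$\sum\|W_iW_jw\|_{B'}\le C\Big(\Big\|\sum W_j^2w\Big\|_B+\sum\|W_jw\|_B\Big). \tag{21}$$

After shrinking $B$, we may assume that Hörmander's condition holds on $B$ for all $x$ in a ball around $x_0$.

Apply the inverse function theorem with parameters to (20). It gives a bounded neighbourhood $\mathcal T$ of $\tau^0$, a ball $B_*$, and a ball $B_1\Subset B$ centred at 0, such that $F(\mathcal T,z)\supset B_*$ for $z\in B_1$ and $x$ near $x_0$. We choose them so that all the broken trajectories in (20) stay in a compact part of $B$. If $\bar w$ is the mean of $w$ over $B_*$, then

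$$|w(z)-\bar w|^2\le C\int_{\mathcal T}|w(z)-w(F(\tau,z))|^2d\tau .$$

Write the last difference as an integral of the derivatives $W_jw$ along the broken trajectory, and integrate over $z\in B_1$. The flows have Jacobians bounded above and below. Therefore

$$\|w-\bar w\|_{B_1}\le C\sum\|W_jw\|_B. \tag{22}$$

Next we show that (19) holds on $C_c^\infty(B_1)$ with one constant for all $x$ near $x_0$. Otherwise there are parameters $x_N$ with $|x_N-x_0|\le e^{-N^2}$, and functions $w_N$ for which (19) fails at $x_N$ with the constant $8^N$.

Choose $\zeta\in C_c^\infty((2/3,4/3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[5/6,7/6]$. For a large $N_0$ define

$$x(\tau)=x_0+\sum_{N\ge N_0}\zeta(2^N\tau)(x_N-x_0),\qquad\tau\in\mathbb R. \tag{23}$$

The terms have disjoint supports, and the curve is smooth. On $B\times\mathbb R$, the fields $W_j(z,x(\tau))$ and $\partial_\tau$ form a single system satisfying Hörmander's condition.

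Apply (19) for this system to $w_N(z)\zeta_1(2^N\tau)$, where $0\ne\zeta_1\in C_c^\infty((5/6,7/6))$. The supports lie in one compact set, and $x(\tau)=x_N$ on the $N$-th support. We obtain

$$\sum\|W_iW_jw_N\|\le C\Big(\Big\|\sum W_j^2w_N\Big\|+4^N\|w_N\|\Big)$$

with $C$ independent of $N$. This contradicts the choice of $w_N$.

Now apply the uniform version of (19) to $\chi(w-\bar w)$, where $\chi\in C_c^\infty(B_1)$ equals 1 on a ball $B'$ centred at 0. Together with (22), this gives (21).

*Step 2: lifting.* Fix $x_0=(q_0,p_0)$ and take $Y_1,\dots,Y_{m'}$ as in (13). For $x$ near $x_0$ and small $z\in\mathbb R^{m'}$, let $\phi_\tau$ be the flow of $z^jY_j$, and put $\Phi(z,x)=\phi_1(x)$.

Set $\xi_i(\tau)=d\phi_{1-\tau}\,Y_i(\phi_\tau x)$. Variation of constants and (13) give

$$\frac{\partial\Phi}{\partial z^i}=\int_0^1\xi_i\,d\tau,\qquad \frac{d\xi_i}{d\tau}=z^jc^k_{ji}(\phi_\tau x)\,\xi_k,\qquad\xi_i(1)=Y_i(\Phi). \tag{24}$$

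Solving this linear system, we find $\partial\Phi/\partial z^i=\Xi_i^k(z,x)Y_k(\Phi)$, where $\Xi$ is smooth and $\Xi(0,x)$ is the identity. On a small ball $B$, the fields $\tilde Y_k=(\Xi^{-1})_k^i\,\partial/\partial z^i$ therefore form a frame, and

$$\tilde Y_k(u\circ\Phi)=(Y_ku)\circ\Phi. \tag{25}$$

For $k>m$, the field $Y_k$ is an iterated commutator of $Y_1,\dots,Y_m$. Let $\hat Y_k$ be the same commutator of $\tilde Y_1,\dots,\tilde Y_m$. It also satisfies (25). Define

$$W_k=\tilde Y_k\quad(k\le m),\qquad W_k=\tilde Y_k-\hat Y_k\quad(k>m). \tag{26}$$

These fields satisfy Hörmander's condition, because they generate the frame $\tilde Y_k$. Those with $k>m$ annihilate every function $u\circ\Phi$. Hence (21) gives, for $x$ near $x_0$,

$$\int_{B'}\sum_{i,j\le m}|Y_iY_ju|^2\circ\Phi\;dz\le C\int_B\Big(\Big|\sum_{j\le m}Y_j^2u\Big|^2+\sum_{j\le m}|Y_ju|^2\Big)\circ\Phi\;dz. \tag{27}$$

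The map $\Phi$ does not change $p$. Fix $p$ near $p_0$ and integrate (27) over a neighbourhood of $q_0$. The maps $q\mapsto\Phi(z,q,p)$ are diffeomorphisms with Jacobians bounded above and below. For sufficiently small $z$ their images contain a fixed neighbourhood of $q_0$.

This proves (18) with the left side restricted to that neighbourhood, uniformly for $p$ near $p_0$. A finite cover of $Q\times K$ completes the proof, q.e.d.

**5. Density and current**

We modify the $L^2$ norm in the manner of Dolbeault, Mouhot and Schmeiser [6]. The correction is built from the mobility $M=M_p$, whereas their construction would use the Laplacian of $g$.

By (14), the fields $Y_j$ are sections of $D$ and span it. So $\Lambda$ is subelliptic [3]. It has a basis of smooth eigenfunctions, its kernel consists of the constants, and its positive eigenvalues are $\lambda_k(M)$. Also, $(1+\Lambda)^{-1}$ preserves smoothness.

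Fix $C_0\ge1$ with $M_p\le C_0$ for all $p\in K$. Let $\Pi$ be the Gaussian average over $y$. For $f\in\mathcal C$ introduce the density, the current and a reference dissipation:

$$\rho=\Pi f,\qquad J=\Pi(yf)=\Pi(\partial_yf),\qquad\mathcal E_0=\int M^{-1}(\partial_yf,\partial_yf)\,d\mu. \tag{28}$$

Here $M^{-1}$ is the inverse on $D$. Condition (14), Jensen's inequality and the Gaussian Poincaré inequality give

$$a\mathcal E_0\le\mathcal E(f)\le\mathcal E_0,\qquad\int M^{-1}(J,J)\,d\nu\le\mathcal E_0,\qquad\|J\|^2\le\|f-\rho\|^2\le C_0\mathcal E_0. \tag{29}$$

Define

$$u=(1+\Lambda)^{-1}\rho,\qquad V=M\,du=\sum_j(Y_ju)Y_j,\qquad Gf=V_ky^k, \tag{30}$$

$$\mathcal I=\langle\rho,\Lambda(1+\Lambda)^{-1}\rho\rangle=\|\Lambda u\|^2+\sum_j\|Y_ju\|^2. \tag{31}$$

Since $\|Gf\|^2=\|V\|^2\le C_0\mathcal I\le C_0\|f\|^2$, the operator $G$ is bounded. We estimate the three terms in

$$\langle Gf,Lf\rangle+\langle GLf,f\rangle=\langle XGf,f\rangle-\mathcal E(Gf,f)+\langle GLf,f\rangle. \tag{32}$$

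*First term.* Write $\nabla_iV_k=g(\nabla_{e_i}V,e_k)$. From (4),

$$XGf=(\nabla_iV_k)y^iy^k-g(V,\nabla U+H).$$

By (3), $\operatorname{div}V=\nabla_iV_i-g(V,H)$. Hence the Gaussian average of $XGf$ is $\operatorname{div}_\nu V=-\Lambda u$, and

$$XGf=-\Lambda u+(\nabla_iV_k)(y^iy^k-\delta^{ik}).$$

Integration by parts in $y$ and the Cauchy inequality with weights $M$ and $M^{-1}$ give

$$\langle XGf,f\rangle=-\mathcal I+\int(\nabla_iV_k)\,y^k\,\partial_if\,d\mu\le-\mathcal I+\Big(\mathcal E_0\sum_j\|\nabla_{Y_j}V\|^2\Big)^{1/2}. \tag{33}$$

Thus $V$ is differentiated only along the fields $Y_j$. We have

$$\nabla_{Y_j}V=\sum_k\big((Y_jY_ku)Y_k+(Y_ku)\nabla_{Y_j}Y_k\big).$$

The Lemma and (31) now show that $\sum_j\|\nabla_{Y_j}V\|^2\le C\mathcal I$.

*Second term.* Since $A\le M^{-1}$ and $M^{-1}(V,V)=\sum(Y_ju)^2$,

$$|\mathcal E(Gf,f)|\le\Big(\mathcal E(f)\int A(V,V)\,d\nu\Big)^{1/2}\le(\mathcal E_0\mathcal I)^{1/2}. \tag{34}$$

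*Third term.* Averaging (7) gives $\Pi Lf=-\operatorname{div}_\nu J$. Let $u'$ solve $(1+\Lambda)u'=-\operatorname{div}_\nu J$. Testing with $u'$ and using (29), we get

$$\sum\|Y_ju'\|^2\le\int du'(J)\,d\nu\le\Big(\mathcal E_0\sum\|Y_ju'\|^2\Big)^{1/2}.$$

Hence $\|M\,du'\|^2\le C_0\mathcal E_0$, and

$$\langle GLf,f\rangle=\int g(M\,du',J)\,d\nu\le C_0\mathcal E_0. \tag{35}$$

Together, (33)–(35) bound (32) above by $-\mathcal I/2+C_1\mathcal E_0$. The constant $C_1$ depends only on $g$, $U$, the family and $K$. Put

$$\eta=\min\Big\{\frac1{2C_1},\frac1{4\sqrt{C_0}}\Big\},\qquad\Theta=1+a\eta\,(G+G^*).$$

Then $\frac12\le\Theta\le\frac32$, and by (29)

$$-\langle\Theta Lf,f\rangle\ge\frac a2\mathcal E_0+\frac{a\eta}2\mathcal I\ge c_1a\big(\|f-\rho\|^2+\langle\rho,\Lambda(1+\Lambda)^{-1}\rho\rangle\big), \tag{36}$$

with $c_1=\min\{1/(2C_0),\eta/2\}$. Since $\mathcal C$ is a core, the inequality between the outer members extends to $\operatorname{Dom}L$.

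Suppose that $f\in L_0^2$ is orthogonal to the first $k-1$ nonconstant eigenfunctions of $\Lambda$. Then (36) gives

$$-\langle\Theta Lf,f\rangle\ge c_1a\,\frac{\lambda_k(M)}{1+\lambda_k(M)}\,\|f\|^2. \tag{37}$$

Every $k$-dimensional subspace of $\operatorname{Dom}L\cap L^2_0$ contains such an $f\ne0$. The left side is at most $\frac32\|Lf\|\|f\|$, which proves the first inequality in (16).

For $k=1$, apply (37) to the time derivative of $\langle\Theta e^{tL}f,e^{tL}f\rangle$. Gronwall's lemma gives (15), because $\lambda_1(M)\le C_0\lambda_1(g^{-1})$. Integration of (15), with $\lambda_1(M)\ge a\lambda_1(A^{-1})$, gives the upper bound in (17).

**6. Trial functions**

By (15), $L$ is invertible on $L_0^2$. Let $\varphi\in\mathcal C$, and suppose that

$$|\langle X\varphi,h\rangle|\le\kappa\,\mathcal E(h)^{1/2}\quad\text{for all }h\in\mathcal C. \tag{38}$$

We have $\langle Lh,\varphi\rangle=\langle h,X\varphi\rangle-\mathcal E(h,\varphi)$ and $\mathcal E(h)\le\|Lh\|\|h\|$. Therefore

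$$\langle Lh,\varphi\rangle^2\le\big(\kappa+\mathcal E(\varphi)^{1/2}\big)^2\|Lh\|\,\|h\|.$$

This extends to $\operatorname{Dom}L$. For $h=L^{-1}\rho$ with $\rho\in L^2_0$ it reads

$$\langle\rho,\varphi\rangle^2\le\big(\kappa+\mathcal E(\varphi)^{1/2}\big)^2\|\rho\|\,\|L^{-1}\rho\|. \tag{39}$$

Take $\varphi=\rho(q)$, smooth and of zero mean. Then $\mathcal E(\varphi)=0$ and $\langle X\varphi,h\rangle=\int d\rho(\partial_yh)\,d\mu$. So (38) holds with $\kappa^2=\int A^{-1}(d\rho,d\rho)\,d\nu$, and

$$\frac{\|\rho\|}{\|L^{-1}\rho\|}\le\frac{\int A^{-1}(d\rho,d\rho)\,d\nu}{\|\rho\|^2}. \tag{40}$$

Using the subspaces $L^{-1}\mathcal V$ in (11), with $\mathcal V$ as in (10), we get $\sigma_k\le\lambda_k(A^{-1})$. The last inequality in (16) follows from (14). Finally, $t_{\rm rel}\ge\|L^{-1}\|=1/\sigma_1$. Theorem 1 is proved, q.e.d.

**7. Strong slip friction**

Fix $D$ as in section 2 and a positive friction tensor $A^0$ on $TQ$. Split the velocity as $v=y+w$, where $y=Pv$ and $w$ is the slip. Let $\Pi'$ be the Gaussian average over $w$. We identify functions on $D$ with functions on $TQ$ that do not depend on $w$.

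Let $L_\varepsilon$ be the holonomic operator with friction $A^0+\varepsilon^{-2}(1-P)$, where $0<\varepsilon\le1$. Let $L$ be the operator (7) on $D$, with $A$ the restriction of $A^0$.

**Theorem 2.** *On functions of zero mean, $e^{tL_\varepsilon}$ and $e^{tL}$ decay exponentially, with rate and prefactor independent of $\varepsilon$. For every square integrable $f$ and every $t_0>0$,*

$$\lim_{\varepsilon\to0}\ \sup_{t\ge t_0}\big\|e^{tL_\varepsilon}f-e^{tL}\Pi'f\big\|=0. \tag{41}$$

To prove this, use a partition of unity to find fields $Z_j$ with $\sum Z_j\otimes Z_j=g^{-1}$. The fields $sPZ_j$ and $s\varepsilon(1-P)Z_j$ form a family of type (iii), with

$$M_{s,\varepsilon}=s^2\big(P+\varepsilon^2(1-P)\big),\qquad\lambda_1(M_{s,\varepsilon})\ge s^2\lambda_1(P)>0. \tag{42}$$

Condition (14) holds with fixed $s$ and $a$ for all $L_\varepsilon$, and also for $L$ at $\varepsilon=0$. The first statement follows from (15). It remains to prove (41) on bounded time intervals.

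We use the Trotter–Kato–Kurtz theorem [7, chapter 1, Theorem 6.1] in the following form. Suppose each $F$ in a core of $L$ is a limit of elements $F_\varepsilon\in\operatorname{Dom}L_\varepsilon$ with $L_\varepsilon F_\varepsilon\to LF$. Then the contraction semigroups converge strongly on the space where $L$ acts, uniformly on bounded time intervals.

Write $L_\varepsilon=L^0+\varepsilon^{-2}S'$, where $L^0$ has friction $A^0$ and $S'=\Delta_w-w\cdot\partial_w$. For $F\in C_c^\infty(D)$,

$$L^0F=-v^Ie_IF+\big(\gamma^k_{IJ}v^Iv^J+e_kU\big)\partial_kF+A_{ij}\partial_i\partial_jF-A^0_{Ij}v^I\partial_jF. \tag{43}$$

Averaging over $w$ removes the terms linear in $w$. It replaces the quadratic ones by $\sum_{I>r}\gamma^k_{II}\partial_kF=H_k\partial_kF$. Thus $\Pi'L^0F=LF$. The force $-\theta H$ in (4) is the mean inertial force of the thermal slip.

The difference $L^0F-LF$ is a polynomial in $w$ of degree at most two, with zero mean. So it equals $h_1+h_2$, with $S'h_1=-h_1$ and $S'h_2=-2h_2$. Put $F_\varepsilon=F+\varepsilon^2(h_1+h_2/2)$. Then

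$$L_\varepsilon F_\varepsilon=LF+\varepsilon^2L^0(h_1+h_2/2)\to LF. \tag{44}$$

This proves (41) when $f=\Pi'f$.

Now let $\Pi'f=0$. Polynomials in $w$ with smooth compactly supported coefficients form a core of $S'$, and on them $\varepsilon^2L_\varepsilon\to S'$. By the same theorem, $e^{\varepsilon^2\tau L_\varepsilon}f\to e^{\tau S'}f$, and the limit has norm at most $e^{-\tau}\|f\|$. The semigroups are contractions, so

$$\limsup_{\varepsilon\to0}\ \sup_{t\ge t_0}\|e^{tL_\varepsilon}f\|\le e^{-\tau}\|f\|$$

for every $\tau>0$. The left side is therefore zero, q.e.d.

**8. Examples**

We write $\asymp$ for two-sided bounds whose constants do not depend on the friction coefficients.

*Rolling with slip.* Let $A=\alpha P+\beta(1-P)$ with $0<\alpha\le\beta\le\infty$. Here $\beta=\infty$ means equation (5). The tensor $(1+A)^{-1}$ belongs to the family (42), and (14) holds with $a=\alpha/(1+\alpha)$. So the decay rate is at least $c\alpha/(1+\alpha)^2$ for every $\beta$. For $\alpha\ge1$ we get

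$$t_{\rm rel}\asymp\alpha. \tag{45}$$

*Partial constraints without a rank condition.* Let $Y_j$ and $Z_k$ be analytic fields, with the $Z_k$ spanning $TQ$. Put $A^{-1}=\sum Y_j\otimes Y_j+\varepsilon^2\sum Z_k\otimes Z_k$. By (17), $t_{\rm rel}\asymp1/\lambda_1(A^{-1})$ for $0<\varepsilon\le1$. In particular, $t_{\rm rel}$ stays bounded as $\varepsilon\to0$ if and only if $\lambda_1(\sum Y_j\otimes Y_j)>0$.

*Rigid body.* Let $Q=SO(3)$, with any fixed $g$ and $U$. Let $Z_1,Z_2,Z_3$ generate rotations about three orthogonal body axes. Take $A^{-1}=\sum Z_i\otimes Z_i/\alpha_i$ with $1\le\alpha_1\le\alpha_2\le\alpha_3$. The family $p_iZ_i$ is analytic, and $a=1$.

Replacing $\nu$ by Haar measure changes $\lambda_1$ by a bounded factor. In the representation of spin $\ell\ge1$ we have $-Z_1^2-Z_2^2\ge\ell(\ell+1)-\ell^2\ge1$, which gives the lower bound $1/\alpha_2$. In spin 1 there is an eigenvalue $1/\alpha_2+1/\alpha_3$. Therefore

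$$t_{\rm rel}\asymp\alpha_2. \tag{46}$$

The relaxation time is set by the *middle* friction coefficient. This includes the Suslov constraint $\alpha_3=\infty$.

*Failure without finite type.* Let $Q$ be the flat torus $(\mathbb R/2\pi\mathbb Z)^3$, with $U=0$ and $D=TQ$. For an integer $N\ge1$ and $0<\delta\le N^{-1/4}$, put $b=\delta\cos Nq_1$ and

$$Y_1=\partial_{q_1},\qquad Y_2=\partial_{q_2}+b\,\partial_{q_3},\qquad Y_3=\delta^2\partial_{q_3}.$$

Take $A^{-1}=\sum Y_j\otimes Y_j$, that is,

$$A(\xi,\xi)=\xi_1^2+\xi_2^2+\delta^{-4}(\xi_3-b\xi_2)^2. \tag{47}$$

We claim that, with absolute constants,

$$c\delta^2\le\lambda_1(A^{-1})\le C\delta^2,\qquad\sigma_1\le C\delta^2N^{-1/2}. \tag{48}$$

The upper bound on $\lambda_1$ follows from the trial function $\cos q_3$.

For the lower bound, expand in the modes $u(q_1)e^{i(kq_2+lq_3)}$. The Dirichlet form is at least $\int\big(|u'|^2+(k+lb)^2|u|^2\big)dq_1$. For $l=0$, this is at least $\int|u|^2$ on modes of zero mean. For $l\ne0$, we have $(k+lb)^2\ge\delta^2/4$ on one of the two sets $\{\pm\cos Nq_1\ge1/2\}$. Each set occupies a third of the circle. On any such set $\Sigma$, the inequality $\int|u|^2\le C(\int|u'|^2+\int_\Sigma|u|^2)$ holds with an absolute constant. This gives the lower bound.

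To estimate $\sigma_1$, use (39) with $\rho=\cos q_3$ and

$$\varphi=\cos q_3+\psi\sin q_3,\qquad\psi=\frac\delta N\sin(Nq_1)\,(v_2+bv_3)\,h(v_1),\qquad h(v_1)=\frac{v_1}{v_1^2+1/N}. \tag{49}$$

Let $\omega=1-v_1h=(1+Nv_1^2)^{-1}$. In the Gaussian measure,

$$\|\omega\|^2\le CN^{-1/2},\qquad\|h\|^2\le CN^{1/2},\qquad\|h'\|^2\le CN^{3/2}.$$

Since $(\partial_{v_3}-b\,\partial_{v_2})\psi=0$, the large term of (47) does not contribute to $\mathcal E(\varphi)$. Hence $\mathcal E(\varphi)\le C\delta^2N^{-1/2}$.

Direct differentiation gives $X\varphi=-(v_3-bv_2)\sin q_3+\mathcal R$, where

$$\mathcal R=\big[b^2v_3-b(v_2+bv_3)\omega-\delta^2\sin^2(Nq_1)\,v_3(1-\omega)\big]\sin q_3+v_3\psi\cos q_3. \tag{50}$$

By Gaussian integration by parts and (47), the first part of $X\varphi$ contributes at most $\delta^2$ to $\kappa$ in (38). The remainder is odd in $v$ and satisfies $\|\mathcal R\|^2\le C\delta^2N^{-1/2}$. Since $A\ge1/3$, the Gaussian Poincaré inequality shows that it contributes at most $\sqrt3\,\|\mathcal R\|$.

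Thus $\kappa^2\le C\delta^2N^{-1/2}$. As $\langle\rho,\varphi\rangle=\|\rho\|^2=1/2$, inequality (39) proves (48), q.e.d.

For $\delta=e^{-N^2}$, all these systems lie in one smooth family, at the parameter values $p=2^{-N}\in[0,1]$. They can be joined with the function $\zeta$, as in (23). Along this family $a=1$ and $\sigma_1/\lambda_1\to0$. So Theorem 1 is false without the finite type condition.

For fixed large $N$, the family is analytic in $\delta$. Then $\lambda_1\to0$ as $\delta\to0$, while $\sigma_1/\lambda_1$ stays small. So even for analytic families the comparison cannot be improved to asymptotic equality.

**DISCUSSION**

Equation (5) contains the equation of [1] as a special case, and Theorem 1 gives its relaxation time and its small singular values up to constant factors. The result is in $L^2$, the configuration space is compact, and $c$ is not explicit. We do not claim that the powers of $a$ are optimal.

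Exponential convergence on compact manifolds with scalar friction is known; see Villani [8]. The dependence on a scalar friction coefficient is studied in [9, 10, 11]. Lim and Tao [12] treat a friction matrix tied to the Hessian of the potential. The closest result is that of Blassel [13]. He treats position-dependent friction matrices of fixed, uniformly elliptic shape, uniformly in one scalar multiplier.

None of these results gives the relaxation time when the shape of the friction tensor degenerates. To our knowledge, the uniform comparison (15)–(17), its validity under nonholonomic constraints, and the counterexample (48) are new. For instance, the bounds (45) and (46) remain finite when the largest friction coefficient is infinite.

The realization of constraints by friction goes back to Carathéodory; see Eldering [14] for the deterministic theory. Nonholonomic diffusions were studied by Hochgerner and Ratiu [15] and, by formal homogenization, by Holmes-Cerfon [16]. Jagla, Bloch and Rojo [17] showed for the Chaplygin sleigh that the slip friction must be accompanied by its own noise, and we use their prescription. Related friction limits appear in Hartmann, Neureither and Sharma [18]. The averaging in section 7 is a standard technique. What Theorem 1 adds to it is uniformity for all times.

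Several tools are borrowed. The modified norm comes from [6]. Trial-function bounds like those of section 6 occur in [11] and, for effective diffusion, in [19]. Estimates closely related to the Lemma, for fields of finite type or for Riemannian approximations, are in [20, 21, 22]; we proved it in order to have exactly the form (18). The map $\Phi$ is the one used for singular foliations in [23], and the curve (23) follows the special curve lemma of [24].

______________________________
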